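\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\title{K3-surfaces with prescribed exceptional lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

K3-surfaces often contain configurations of smooth rational curves which can be contracted to rational double points. Such a configuration $\Delta\subset S$ has an arithmetic invariant, the \emph{exceptional lattice} $M$, which is the smallest primitive sublattice of $H^2(S,\Z)$ containing the classes of its curves. It also has a topological invariant, the group $\pi_1(S\setminus\Delta)$.

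The classical examples are quotients. If a finite group $G$ acts symplectically on a K3-surface $X$, the minimal resolution of $X/G$ is a K3-surface, and the complement of its exceptional curves has fundamental group $G$. The groups which occur were determined by Nikulin \cite{NikFinite} and Mukai \cite{Mukai}. The corresponding exceptional lattices $M_G$ are described by the 81 entries of Xiao's table \cite{Xiao}.

One would like to recognize these quotients from their N\'eron--Severi lattices, as Nikulin \cite{NikKummer} did for Kummer surfaces. This is Question~A of Garbagnati \cite{Gar}, who answers it for Abelian groups and leaves the non-Abelian case open. An Abelian cover can be built from divisible classes in $M$, and no such construction is available for a general group.

We answer the question for all groups by classifying pairs $(S,\Delta)$ with given exceptional lattice. For a projective pair and $\tau\in\mathrm{Aut}(\C)$, let $(S^\tau,\Delta^\tau)$ be the \emph{conjugate} pair, obtained by applying $\tau$ to the defining equations. We prove (cf.\ Theorem~\ref{main} and Corollary~\ref{pi1}):

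\begin{introthm}
Two pairs $(S,\Delta)$ and $(S',\Delta')$ have isometric exceptional lattices if and only if they can be deformed to conjugate projective pairs. In this case $\pi_1(S\setminus\Delta)\cong\pi_1(S'\setminus\Delta')$.
\end{introthm}

Nothing is assumed about the rank of $M$, its discriminant or its embedding into $H^2(S,\Z)$. The statement becomes false if only deformations are allowed (Remark~\ref{sharp}). The characterization of quotients follows (cf.\ Theorem~\ref{quotient}).

\begin{introthm}
Let $G$ be a finite group. A K3-surface $S$ is bimeromorphic to the quotient of a K3-surface by an effective action of $G$ if and only if one of the lattices $M_G$ embeds primitively into $NS(S)$.
\end{introthm}

For the five non-solvable groups it is enough that $S$ contains the right configuration of curves (Corollary~\ref{nonsolv}).

A further application concerns groups containing antisymplectic involutions. Uluda\u g \cite{Ul} classified the Galois covers of $\mathbb P_2$ by K3-surfaces whose branch curve has degree less than six. In the remaining degree, six, he gave examples. We obtain a criterion in this case (cf.\ Theorem~\ref{sextic}).

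\begin{introthm}
A reduced plane sextic is the branch curve of a Galois cover of $\mathbb P_2$ by a K3-surface if and only if its singularities are simple and the exceptional lattice of its double plane is one of the lattices $M_G$. The Galois group is then of the form $G\rtimes C_2$.
\end{introthm}

The group $\pi_1(S\setminus\Delta)$ has been studied by several authors. Shimada and Zhang \cite{SZ} give sufficient conditions for its triviality, and Keum and Zhang \cite{KZ} compute it for configurations of type $kA_{p-1}$. Following work of Catanese, Keum and Oguiso \cite{CKO}, Campana \cite{Cam} showed that it is finite or crystallographic. Whitcher \cite{Wh} studies the embeddings of $M_G$ for perfect groups and proves uniqueness for $\mathfrak A_5$. Garbagnati, Penegini and Perego \cite{GPP} enumerate the Dynkin types which occur and give a criterion for simple connectedness.

Our strategy is the following. The cohomology groups of two pairs with exceptional lattice $M$ are regarded as two lattices in one rational quadratic space. At each prime they differ by an isometry of $M^\perp$. An inspection of the root system of $M$ shows that these isometries can be given determinant one. We then arrange that they are all rotations of a single positive definite rational plane. This plane is the transcendental space of a K3-surface of Picard number 20, and by the theory of complex multiplication the rotations are realized by an automorphism of $\C$.

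Two earlier ideas enter here. Sch\"utt \cite{Sch} and Shimada \cite{ShT} showed that conjugation moves the transcendental lattice of such a surface through its genus. Local determinants and spinor norms were used to count embeddings of lattices by Miranda and Morrison \cite{MM}.

\section{Configurations of rational curves on K3-surfaces}

This section fixes the notation and describes the effect of deformation and conjugation on cohomology. The results follow from the Torelli theorem and the main theorem of complex multiplication.

\subsection{Basic notation and definitions}

K3-surfaces are complex and not necessarily projective. For a lattice $N$ we write $N^*$ for its dual, $\D(N)=N^*/N$ for its discriminant group, and $N_p=N\otimes\Z_p$. A \emph{root} is a vector of square $-2$. The reflection in a non-isotropic vector $a$ is denoted by $s_a$. We let $L$ be the even unimodular lattice of signature $(3,19)$.

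\begin{definition}
A \emph{pair} $(S,\Delta)$ consists of a K3-surface $S$ and a union $\Delta$ of smooth rational curves $E_1,\dots,E_c$ with negative definite intersection matrix. The classes of these curves span a root lattice $R$ of type ADE. The \emph{exceptional lattice} of the pair is $M=R_\Q\cap H^2(S,\Z)$.
\end{definition}

Note that $c\le19$. Contracting $\Delta$ yields a normal surface $Y$ with rational double points and smooth locus $S\setminus\Delta$.

A \emph{deformation} of a pair is a smooth proper family of K3-surfaces over a connected base in which each $E_i$ extends to a smooth family of curves. We consider the equivalence relation generated by deformations. The curves form a divisor with relative normal crossings, so the topological type of the pair is preserved.

The inverse of a Cartan matrix has non-negative entries. Hence
\begin{equation}\label{cartan}
x\in R_\R,\quad x\cdot E_i\ge0\ \text{ for all } i\qquad\Longrightarrow\qquad x=-\textstyle\sum a_iE_i\ \text{ with } a_i\ge0 .
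\end{equation}

\begin{lemma}\label{roots}
Every root of $M$ lies in $R$.
\end{lemma}

\begin{proof}
By Riemann--Roch a root of $M$ is, up to sign, the class of an effective divisor. Write this divisor as $D_1+D_2$, where $D_1$ is supported on $\Delta$ and $D_2$ has no component in $\Delta$. The class of $D_2$ lies in $R_\Q$. By \eqref{cartan} it has non-positive degree with respect to a K\"ahler class, so $D_2=0$.
\end{proof}

\subsection{Deformations}

Let $M\subset L$ be a primitive negative definite sublattice which is spanned over $\Q$ by its roots. Choose simple roots $e_1,\dots,e_c$ and put $\Lambda=M^\perp$. A \emph{period} is a point $[\omega]\in\mathbb P(L_\C)$ with $\omega^2=0$ and $\omega\cdot\bar\omega>0$.

We use the Torelli theorem and the surjectivity of the period map in the following form (\cite{BHPV}, Chapter VIII). Let $[\omega]$ be a period and let $k\in L_\R$ satisfy $k\cdot\omega=0$ and $k^2>0$. If no root is orthogonal to both $\omega$ and $k$, there is a unique marked K3-surface with period $[\omega]$ and K\"ahler class $k$. The underlying surface depends only on $[\omega]$.

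\begin{proposition}\label{deform}
\begin{enumerate}
\item For every period $[\omega]$ orthogonal to $M$ there is a marked K3-surface with this period on which $e_1,\dots,e_c$ are classes of smooth rational curves.
\item Two pairs are deformation equivalent if there is an isometry of their second cohomology lattices which identifies their exceptional lattices.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the manifold of all $([\omega],\kappa)$, where $[\omega]$ is a period orthogonal to $M$ and $\kappa\in\Lambda_\R$ satisfies $\kappa\cdot\omega=0$ and $\kappa^2>0$. It has two connected components, which are exchanged by $\kappa\mapsto-\kappa$. Let $\T$ be the subset where all roots orthogonal to both $\omega$ and $\kappa$ lie in $M$. A root outside $M$ has non-zero projection to $\Lambda_\R$. Thus $\T$ is the complement of a locally finite union of submanifolds of real codimension three, and it also has two components. For fixed $[\omega]$ a general choice of $\kappa$ gives a point of $\T$.

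Fix $\rho\in M_\R$ with $\rho\cdot e_i=1$ for all $i$, and let $t=([\omega],\kappa)\in\T$. The walls of the roots orthogonal to $\omega$ are locally finite near $\kappa$. Hence there is a unique marked K3-surface $S_t$ with period $[\omega]$ on which $\kappa+\varepsilon\rho$ is K\"ahler for all small $\varepsilon>0$. The class $e_i$ is effective on $S_t$. Since $\kappa$ is nef and $\kappa\cdot e_i=0$, its components are orthogonal to $\kappa$. They are therefore $(-2)$-curves whose classes are positive roots of $M$. As $e_i$ is simple, it is itself the class of such a curve. We obtain a pair $(S_t,\Delta_t)$, which proves (1).

Conversely, consider any marked pair whose curves have the classes $e_i$. Let $[\omega]$ be its period, $k$ a K\"ahler class and $\kappa$ the projection of $k$ to $\Lambda_\R$. By \eqref{cartan} we have $\kappa=k+\sum a_ie_i$ with $a_i\geq0$. So $\kappa$ lies in the positive cone and has positive degree on every curve outside $\Delta$. It follows that $t=([\omega],\kappa)$ lies in $\T$ and that $\kappa+\varepsilon\rho$ is K\"ahler for small $\varepsilon>0$. The given pair is thus $(S_t,\Delta_t)$.

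Now restrict the Kuranishi family of $S_t$ to the periods orthogonal to $M$. The line bundles $\mathcal O(E_i)$ extend and have no higher cohomology, so we obtain a deformation of $(S_t,\Delta_t)$. Fix a small $\varepsilon>0$. For $t'=([\omega'],\kappa')$ close to $t$, the class $\kappa'+\varepsilon\rho$ is K\"ahler on the fiber with period $[\omega']$. By the previous paragraph this fiber is $(S_{t'},\Delta_{t'})$. The deformation class of $(S_t,\Delta_t)$ is therefore constant on each component of $\T$.

In the situation of (2), we may mark both pairs so that they have the same exceptional lattice $M\subset L$. By Lemma~\ref{roots} the curves of each pair form a system of simple roots of $M$. After applying elements of the Weyl group of $M$, which act trivially on $\Lambda$, both systems are $\{e_1,\dots,e_c\}$. This gives two points of $\T$. If we first multiply one marking by $-1$, its point $([\omega],\kappa)$ is replaced by $([\omega],-\kappa)$. We can thus arrange that both points lie in the same component.
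\end{proof}

\subsection{Conjugation}

A lattice of full rank in $L_\Q$ is determined by its localizations, and these may be changed arbitrarily at finitely many primes. For $\alpha\in\Or(L_\Q)$ and a finite set $\Pi$ of primes we define $L(\alpha,\Pi)\subset L_\Q$ by
\[
L(\alpha,\Pi)_p=\alpha L_p\quad\text{for }p\in\Pi,\qquad L(\alpha,\Pi)_p=L_p\quad\text{for }p\notin\Pi .
\]

Let $S$ be a K3-surface of Picard number 20. It is projective, and $T=NS(S)^\perp\subset H^2(S,\Q)$ is a positive definite plane. The Hodge endomorphisms of $T$ form an imaginary quadratic field $F\subset\C$, and $\SO(T)$ is the group of elements of norm one in $F$. Through \'etale cohomology, every $\tau\in\mathrm{Aut}(\C)$ induces an isometry
\[
\tau_*:H^2(S,\widehat\Z(1))\to H^2(S^\tau,\widehat\Z(1))
\]
which maps the class of a curve $C$ to that of $C^\tau$. We identify $\Z(1)$ with $\Z$ and denote the finite adeles of $\Q$ by $\mathbb A_f$. We need the following case of the main theorem of complex multiplication (\cite{Riz}, Corollary 3.17; see also \cite{Val}, Theorem 4.2).

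\begin{theorem}\label{CM}
Let $s$ be a finite idele of $F$ and let $\tau\in\mathrm{Aut}(\C/F)$ act on $F^{\mathrm{ab}}$ as the Artin symbol of $s$. Then there is an isometry $\eta$ from $T$ to the transcendental space of $S^\tau$ such that $\tau_*x=\eta\bigl((s/\bar s)\,x\bigr)$ for all $x\in T\otimes\mathbb A_f$.
\end{theorem}

The other normalization of the Artin symbol replaces $s$ by $s^{-1}$, which makes no difference below.

\begin{corollary}\label{conj}
Identify $H^2(S,\Z)$ with $L$. Let $\alpha\in\SO(T)$ be extended by the identity on $NS(S)$, and let $\Pi$ be a finite set of primes. Then there are $\tau\in\mathrm{Aut}(\C)$ and an isometry $L(\alpha,\Pi)\to H^2(S^\tau,\Z)$ which maps the class of every curve $C$ to the class of $C^\tau$.
\end{corollary}

\begin{proof}
By Hilbert's Theorem 90 we have $\alpha=\beta/\bar\beta$ with $\beta\in F^\times$. Let $s$ be the idele with component $\beta$ at the places above $\Pi$ and $1$ elsewhere. Choose $\tau$ and $\eta$ as in the theorem. Let $\psi:L_\Q\to H^2(S^\tau,\Q)$ be given by $\tau_*$ on $NS(S)$ and by $\eta$ on $T$. On $L_p$ we have $\tau_*=\psi\alpha$ for $p\in\Pi$ and $\tau_*=\psi$ otherwise. Hence $\psi$ maps $L(\alpha,\Pi)_p$ onto $H^2(S^\tau,\Z_p)$ for all $p$.
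\end{proof}

\section{Unimodular lattices containing an exceptional lattice}

Throughout this section $M\subset L$ is the exceptional lattice of a marked pair, $R$ is its root lattice and $c$ its rank. We put $\Lambda=M^\perp$, $V=\Lambda_\Q$, $V_p=V\otimes\Q_p$ and
\[
n=\dim V=22-c\ge3 .
\]
The commuting groups $\Or(M)$ and $\Or(V)$ act on $L_\Q=M_\Q\oplus V$.

\begin{definition}
A lattice $L'\subset L_\Q$ is \emph{admissible} if it is isometric to $L$ and $L'\cap M_\Q=M$.
\end{definition}

Our aim is a normal form for admissible lattices under the action of $\Or(M)\times\Or(V)$ (Proposition~\ref{normal}).

\subsection{Local determinants}

\begin{lemma}\label{witt}
If $L'$ is admissible, then for each prime $p$ there is $g_p\in\Or(V_p)$ with $L'_p=g_pL_p$.
\end{lemma}

\begin{proof}
Choose an isometry $f:L'\to L$. By Witt's theorem over local rings (\cite{Kn}, (4.4)), every isometry between primitive sublattices of an even unimodular $\Z_p$-lattice extends to an automorphism. This includes $p=2$. So $f|_M$ extends to some $w\in\Or(L_p)$, and we take $g_p=f^{-1}w$.
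\end{proof}

Let $P$ be the set of primes for which the stabilizer of $L_p$ in $\Or(V_p)$ is contained in $\SO(V_p)$. For $p\notin P$ we can choose $g_p$ of determinant one. For $p\in P$ the sign
\[
\epsilon_p(L')=\det g_p
\]
does not depend on the choice of $g_p$. For $\gamma\in\Or(V)$ and $\varphi\in\Or(M)$ we have
\begin{equation}\label{signs}
\epsilon_p(\gamma L')=\det(\gamma)\,\epsilon_p(L'),\qquad \epsilon_p(\varphi L')=\epsilon_p(\varphi L)\,\epsilon_p(L').
\end{equation}
The second formula holds because $\varphi$ commutes with $g_p$.

\begin{lemma}\label{det}
Let $p\in P$ and $\varphi\in\Or(M)$.
\begin{enumerate}
\item If $\varphi$ acts trivially on the $p$-part of $\D(M)$, then $\epsilon_p(\varphi L)=1$.
\item If $p$ is odd, then $\D(M)/p\D(M)$ has dimension $n$ over $\mathbb F_p$, and the determinant of $\varphi$ on this space is $\epsilon_p(\varphi L)$.
\end{enumerate}
In particular, $P$ is finite.
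\end{lemma}

\begin{proof}
(1) The projection of $x\in L_p$ to $M\otimes\Q_p$ lies in $M_p^*$. Hence $\varphi x-x\in M_p$ and $\varphi L_p=L_p$.

(2) The reflection in a vector of $\Lambda_p$ whose square is a unit would stabilize $L_p$. Since $p\in P$, there is no such vector. As $p$ is odd, the form on $\Lambda_p$ is divisible by $p$, i.e., $\Lambda_p\subset p\Lambda_p^*$. The unimodular lattice $L_p$ identifies $M_p^*/M_p$ with $\Lambda_p^*/\Lambda_p$. This yields an isomorphism
\[
\D(M)/p\D(M)\cong\Lambda_p^*/p\Lambda_p^* .
\]
Write $\varphi L_p=gL_p$ with $g\in\Or(V_p)$. Then $g^{-1}\varphi$ stabilizes $L_p$. So $g^{-1}$ stabilizes $\Lambda_p$ and corresponds to $\varphi$ under this isomorphism.
\end{proof}

\subsection{Symmetries of the root system}

By Lemma~\ref{det}, an odd prime $p\in P$ divides the discriminants of at least three components of $R$. Together with the bound $c\le19$, this forces $M$ to have a symmetry which changes the sign at $p$ alone.

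\begin{proposition}\label{symmetry}
For every odd $p\in P$ there is $\varphi\in\Or(M)$ with $\epsilon_p(\varphi L)=-1$ and $\epsilon_q(\varphi L)=1$ for all $q\in P\setminus\{p\}$.
\end{proposition}

\begin{proof}
Let $H=M/R\subset\D(R)$, so that $\D(M)=H^\perp/H$. Call an involution of $R$ \emph{good} if it fixes $H$ pointwise, acts trivially on the prime-to-$p$ part of $\D(R)$, and has a $(-1)$-eigenspace of order $p$ in the $p$-part. A good involution preserves $M$. Its $(-1)$-eigenspace is orthogonal to $H$ and maps isomorphically onto the $(-1)$-eigenspace in the $p$-part of $\D(M)$. By Lemma~\ref{det} it has the required properties.

Let $p^e$ and $p^r$ be the orders of the $p$-parts of $\D(R)$ and $H$. The $p$-part of $\D(M)$ has order $p^{e-2r}$, and Lemma~\ref{det} gives
\begin{equation}\label{e}
e\ge n+2r\ge3+2r .
\end{equation}

Suppose first that $r=0$. Then $R$ has $n\ge3$ components with discriminant divisible by $p$. One of them has rank at most six and is therefore of type $A_2$, $A_4$, $A_5$, $A_6$ or $E_6$. Its discriminant is $p$ or $2p$. Multiplication by $-1$ on this component is a good involution.

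Now let $r\ge1$. A component other than $A_2$ which contributes $p^f$ to the discriminant has rank at least $4f$. Let $a$ be the number of components $A_2$ if $p=3$, and let $a=0$ otherwise. Then
\begin{equation}\label{c}
19\ge c\ge 2a+4(e-a)=4e-2a .
\end{equation}
Since $e\ge5$, we find $a\geq1$ and $p=3$.

Each component $A_2$ defines a projection $H\to\D(A_2)\cong\Z/3$. If one of these projections is zero, multiplication by $-1$ on that component is good. If two of them are non-zero and have the same kernel, choose an isometry between the two components whose sign is such that it carries one projection to the other. The involution exchanging the components by means of this isometry is good. We may therefore assume that the kernels are $a$ distinct subgroups of index three in $H$. This implies $a\le(3^r-1)/2$, and we go through the possible values of $r$.
\begin{itemize}
\item If $r=1$, then $a=1$, and \eqref{e} and \eqref{c} give $e=5$, $n=3$ and $c=19$. The other components have total rank 17 and contribute $3^4$ to the discriminant. Any of them which contributes exactly one factor $3$ has rank at least five. This leaves only $R=2A_8+A_2+A_1$.
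\item If $r=2$, then $a\le4$ and $e\ge7$, contrary to \eqref{c}.
\item If $r\ge3$, then $e\ge9$. Since $a\le9$, \eqref{c} gives $e=a=9$, and \eqref{e} gives $n=3$. Thus $R=9A_2+A_1$.
\end{itemize}
In the two remaining cases $n=3$ and the prime-to-$3$ part of $\D(M)$ has order at most two. By Lemma~\ref{det} we may take $\varphi=-\mathrm{id}_M$.
\end{proof}

\subsection{Reduction to a rotation of a plane}

\begin{proposition}\label{normal}
Every admissible lattice is equivalent under $\Or(M)\times\Or(V)$ to a lattice $L(\alpha,\Pi)$, where $\alpha$ is a rotation of a positive definite plane $T\subset V$, extended by the identity on $T^\perp$.
\end{proposition}

\begin{proof}
Let $L'$ be admissible. If $2\in P$ and $\epsilon_2(L')=-1$, we apply a reflection of $V$. By \eqref{signs} and Proposition~\ref{symmetry} we can then correct the signs at the odd primes of $P$ one at a time. We may thus assume that
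\[
L'_p=g_pL_p\quad\text{with}\quad g_p\in\SO(V_p)
\]
for all $p$, and that $g_p=1$ outside a finite set $\Pi$.

We next arrange that $g_p$ is a product of two reflections for each $p\in\Pi$. If $n=3$, this already holds by the theorem of Cartan and Dieudonn\'e. Let $n\ge4$. Then $V_p$ represents every element of $\Q_p^\times$, so there is a product $h_p$ of two reflections with the same spinor norm as $g_p$. Let $L''$ be the lattice with localizations $h_pL_p$ for $p\in\Pi$ and $L_p$ for $p\notin\Pi$. Consider the elements of $\SO(V\otimes\mathbb A_f)$ with trivial spinor norm at all primes. Those mapping $L'$ to $L''$ form an open subset, and it contains the element with components $h_pg_p^{-1}$ at $\Pi$ and $1$ elsewhere. The space $V$ has signature $(3,n-3)$ and is indefinite. By strong approximation (\cite{OM}, 104:4) this open subset contains an element of $\SO(V)$. So we may replace $L'$ by $L''$.

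We now have $L'_p=s_{a_p}s_{b_p}L_p$ for $p\in\Pi$. This equality is preserved if $a_p$ and $b_p$ are replaced by nearby vectors of $V_p$. The space $V$ is dense in $V_\R\times\prod_{p\in\Pi}V_p$. We can therefore choose $a,b\in V$ which are close to $a_p,b_p$ for all $p\in\Pi$ and which are close in $V_\R$ to a basis of a positive definite plane. Then $T=\Q a+\Q b$ is positive definite, $\alpha=s_as_b$ is a rotation of $T$, and $L'=L(\alpha,\Pi)$.
\end{proof}

\section{Classification up to deformation and conjugation}

We combine the normal form with the results of the first section.

\begin{theorem}\label{main}
For two pairs $(S,\Delta)$ and $(S',\Delta')$ the following are equivalent.
\begin{enumerate}
\item Their exceptional lattices $M$ and $M'$ are isometric.
\item There are a projective pair $(S_1,\Delta_1)$ and $\tau\in\mathrm{Aut}(\C)$ such that $(S,\Delta)$ is deformation equivalent to $(S_1,\Delta_1)$ and $(S',\Delta')$ is deformation equivalent to $(S_1^\tau,\Delta_1^\tau)$.
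\end{enumerate}
\end{theorem}

\begin{proof}
The exceptional lattice is constant in a deformation. It is also the primitive closure of $R$ in the N\'eron--Severi lattice and is therefore preserved by conjugation. So (2) implies (1).

Assume (1) and identify $H^2(S,\Z)$ with $L$. By Witt's theorem an isometry $M'\to M$ extends to an isometry $H^2(S',\Q)\to L_\Q$. The image of $H^2(S',\Z)$ is admissible. Proposition~\ref{normal} provides a positive definite plane $T\subset M_\Q^\perp$, a rotation $\alpha\in\SO(T)$, a finite set $\Pi$ and an isometry
\[
H^2(S',\Z)\to L(\alpha,\Pi)
\]
mapping $M'$ onto $M$.

An isotropic line in $T_\C$ is a period orthogonal to $M$. By Proposition~\ref{deform}(1) there is a marked pair $(S_1,\Delta_1)$ with this period and with exceptional lattice $M\subset L$. By Proposition~\ref{deform}(2) it is deformation equivalent to $(S,\Delta)$. The surface $S_1$ has transcendental space $T$ and Picard number 20. Corollary~\ref{conj} yields $\tau\in\mathrm{Aut}(\C)$ and an isometry
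\[
L(\alpha,\Pi)\to H^2(S_1^\tau,\Z)
\]
mapping $M$ onto the exceptional lattice of $(S_1^\tau,\Delta_1^\tau)$. We apply Proposition~\ref{deform}(2) to the composition of the two displayed isometries and obtain (2).
\end{proof}

\begin{corollary}\label{pi1}
The isomorphism class of $\pi_1(S\setminus\Delta)$ depends only on the isometry class of the exceptional lattice.
\end{corollary}

\begin{proof}
By the theorem it suffices to compare two conjugate projective pairs. The two open surfaces have isomorphic \'etale fundamental groups, so their fundamental groups have the same finite quotients.

By Campana's decomposition theorem \cite{Cam}, the contracted surface has a finite cover, \'etale over the smooth locus, which is a torus or has simply connected smooth locus. Each of the two groups is thus finite or a crystallographic group of dimension four. A crystallographic group has arbitrarily large finite quotients. So if one group is finite, both are finite and they are isomorphic. Otherwise we use the theorem of Piwek, Popovic and Wilkes \cite{PPW} that crystallographic groups of dimension at most four are distinguished from each other by their finite quotients.
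\end{proof}

\section{Quotients of K3-surfaces}

We now apply Theorem~\ref{main} to finite group actions, first in the symplectic case and then in the presence of an antisymplectic involution. All actions are effective.

\subsection{Groups of symplectic transformations}

For a finite group $G$ of automorphisms of a K3-surface $X$, the quotient $X/G$ is bimeromorphic to a K3-surface $S$ if and only if $G$ acts symplectically. In this case $S$ is the minimal resolution of $X/G$, and together with the exceptional curves it forms a pair \cite{NikFinite}. We call such a pair a \emph{$G$-quotient}. The symbol $M_G$ denotes the exceptional lattice of any $G$-quotient. Xiao's table \cite{Xiao} has two entries for the quaternion group, two for the binary tetrahedral group and one for every other group which occurs. The next theorem does not depend on this classification.

\begin{theorem}\label{quotient}
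Let $M_G$ be the exceptional lattice of a $G$-quotient.
\begin{enumerate}
\item Every pair whose exceptional lattice is isometric to $M_G$ is a $G$-quotient.
\item A K3-surface $S$ underlies a $G$-quotient with exceptional lattice $M_G$ if and only if $M_G$ embeds primitively into $NS(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{main} we have to show that $G$-quotients are preserved by conjugation and by deformation. If the contracted surface $Y=X/G$ is projective, so is $X$, and $Y^\tau=X^\tau/G$. This settles conjugation.

For a singular point $y$ of $Y=X/G$, let $\Gamma_y$ be the local fundamental group. The quotient map defines a surjection $\pi_1(S\setminus\Delta)\to G$ which is injective on each $\Gamma_y$, and the Euler characteristics satisfy
\begin{equation}\label{euler}
24=e(X)=|G|\Bigl(e(S\setminus\Delta)+\sum_y\frac1{|\Gamma_y|}\Bigr).
\end{equation}
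A deformation equivalent pair $(S',\Delta')$ is homeomorphic to $(S,\Delta)$ and carries a surjection with the same property. The corresponding cover of $S'\setminus\Delta'$ extends to a finite normal $G$-cover $X'$ of the contracted surface. Over each singular point it is locally the universal cover $\C^2\to\C^2/\Gamma_y$, so $X'$ is smooth. The holomorphic 2-form of $S'$ induces a $G$-invariant 2-form on $X'$ without zeros. The right-hand side of \eqref{euler} is unchanged, so $e(X')=24$. A compact surface with trivial canonical bundle and non-zero Euler characteristic is a K3-surface. Hence $(S',\Delta')$ is a $G$-quotient.

(2) The condition is clearly necessary. Suppose that $M_G\subset NS(S)$ is primitive, and mark $S$. Proposition~\ref{deform}(1) yields a pair with exceptional lattice $M_G$ whose surface has the same period as $S$. This surface is isomorphic to $S$, and (1) applies.
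\end{proof}

\subsection{The non-solvable groups}

Garbagnati also asks when the configuration of curves alone characterizes quotients (\cite{Gar}, Question B), and notes that this fails for $G=C_2$. We show that it holds for the five non-solvable groups. Their root systems, taken from \cite{Xiao}, are as follows.
\[
\begin{array}{l|c|l}
G&|G|&R\\ \hline
\mathfrak A_5&60&2A_4+3A_2+4A_1\\
\mathfrak S_5&120&A_5+A_4+2A_3+A_2+2A_1\\
L_2(7)&168&A_6+2A_3+3A_2+A_1\\
\mathfrak A_6&360&2A_4+2A_3+2A_2+A_1\\
M_{20}&960&D_4+2A_4+3A_2+A_1
\end{array}
\]
The configurations of the four perfect groups also appear in \cite{Wh} and in the criterion of \cite{GPP}.

\begin{corollary}\label{nonsolv}
Let $G$ be one of these groups. Every pair with the corresponding root system is a $G$-quotient.
\end{corollary}

\begin{proof}
By Theorem~\ref{quotient} it is enough to show that $R$ determines $M$. Let $x\in H=M/R$ have prime order $p$, and let $\mu(x)$ be the minimum of $-v^2$ over its representatives $v\in R^*$. By Lemma~\ref{roots} this is an even integer and at least four. It is a sum of contributions of the components of $R$. The class $j\in\Z/m\cong\D(A_{m-1})$ contributes $j(m-j)/m$, and a non-zero class of $\D(D_4)$ contributes one. For the root systems above, this gives $\mu(x)<4$ unless $G=\mathfrak S_5$ and $p=2$. So $M=R$ for the four perfect groups.

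For $\mathfrak S_5$ the non-zero contributions of $A_5,A_3,A_3,A_1,A_1$ are $\frac32,1,1,\frac12,\frac12$. Hence $x$ is non-zero on the first three components and on exactly one $A_1$. The two possible classes are exchanged by a symmetry of $R$. They are not divisible by two in $\D(R)$, and their sum does not lie in $H$. It follows that $|H|\le2$. Finally $H\ne0$, since $\D(R)$ needs five generators while $\D(M)\cong\D(M^\perp)$ needs at most three.
\end{proof}

\begin{remark}\label{sharp}
Conjugation cannot be omitted from Theorem~\ref{main}. By Hashimoto \cite{Ha}, each of $\mathfrak S_5$, $L_2(7)$ and $\mathfrak A_6$ has two symplectic actions with non-isometric invariant lattices $H^2(X,\Z)^G$. A deformation equivalence of the two $G$-quotients would lift to an orientation-preserving homeomorphism of the covers which identifies the groups, and hence the invariant lattices. So the quotients are not deformation equivalent, although their exceptional lattices are isometric by the proof above.
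\end{remark}

\subsection{Galois covers of the plane branched along a sextic}

Let $C\subset\mathbb P_2$ be a reduced sextic and let $Y\to\mathbb P_2$ be the double cover branched along $C$, with covering involution $\sigma$. The singularities of $C$ are simple if and only if those of $Y$ are rational double points (\cite{BHPV}, III.7). In this case the minimal resolution of $Y$ defines a pair, whose exceptional lattice we denote by $M(C)$.

\begin{theorem}\label{sextic}
The following are equivalent.
\begin{enumerate}
\item There is a finite Galois cover $X\to\mathbb P_2$ with branch curve $C$ such that $X$ is a K3-surface.
\item The singularities of $C$ are simple and $M(C)\cong M_G$ for some finite group $G$.
\end{enumerate}
In this case the Galois group is $G\rtimes C_2$, where $C_2$ is generated by an antisymplectic involution.
\end{theorem}

\begin{proof}
Assume (1) and let $\tilde G$ be the Galois group. Let $d_i$ be the degrees of the components of $C$ and $m_i\geq2$ their ramification indices. Since $K_X$ is trivial, $\sum d_i(1-1/m_i)=3$. Together with $\sum d_i=6$ this forces $m_i=2$ for all $i$. The inertia groups of the ramification curves are thus generated by involutions fixing a curve, and these are antisymplectic. They generate $\tilde G$, by purity of the branch locus and the simple connectedness of $\mathbb P_2$. The symplectic elements therefore form a subgroup $G$ of index two, and $\tilde G=G\rtimes C_2$. The map $X/G\to\mathbb P_2$ is the double cover branched along $C$, which proves (2).

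Assume (2). By Theorem~\ref{quotient} we have $Y=X/G$ for a K3-surface $X$. The preimage of the smooth locus of $Y$ is the complement of a finite set in $X$. It is simply connected and hence is the universal cover. So $\sigma$ lifts to it, and the lift extends to $X$ because $X$ is normal and finite over $Y$. Together with $G$ this lift generates a group of order $2|G|$ with quotient $Y/\sigma=\mathbb P_2$. As $X\to Y$ is unramified outside a finite set, the branch curve is $C$.
\end{proof}

\begin{example}
Let $C$ consist of a smooth conic, three of its tangents, and the line joining the point of contact of one tangent to the intersection of the other two. Its root system is $R=D_6+D_4+2A_3+3A_1$. In Xiao's table this is the root system of the group $F_{128}$ of order 128. We check that $R$ determines $M$.

An element of order two in $H=M/R$ is represented by half the sum of a set of disjoint curves of $\Delta$. Only 14 curves can occur in such sets: four in $D_6$, three in $D_4$, two in each $A_3$, and the three $A_1$. By Nikulin \cite{NikKummer} each set consists of exactly eight curves. The double of an element of order four would be supported on $2A_3$, so $H$ is elementary Abelian. Since $\D(R)$ needs nine generators and $\D(M)$ at most three, $|H|\ge8$.

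Each of the 14 curves defines a character of $H$. By Fourier inversion every non-trivial character occurs $16/|H|$ times. Hence $|H|=8$, and each point of the Fano plane of non-trivial characters occurs twice. The component $D_6$ contributes $x,y,z,z$ with $x+y=z$, and the components $A_3$ contribute $u,u$ and $v,v$. The component $D_4$ contributes a line which avoids $z,u,v$. So $z,u,v$ is a basis, the line is $\{z+u,z+v,u+v\}$, and $\{x,y\}=\{u+v,z+u+v\}$. The components $A_1$ contribute the three characters which are left. This determines $H$ up to symmetries of $R$.

By Theorem~\ref{sextic}, the curve $C$ is the branch curve of a Galois cover of degree 256 by a K3-surface, with group $F_{128}\rtimes C_2$.
\end{example}

\section{Summary and outlook}

The exceptional lattice is a complete invariant of a pair up to deformation and conjugation. It determines the fundamental group of the open surface and characterizes quotients of K3-surfaces by arbitrary finite groups of symplectic transformations.

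Theorem~\ref{sextic} turns the sextic case of Uluda\u g's problem into a comparison of two finite lists, namely Xiao's lattices and the lattice types of simple sextics determined by Yang \cite{Ya} and Shimada \cite{ShZ}. We have not carried out this comparison. It would also be interesting to find equations for conjugate pairs in the situation of Remark~\ref{sharp}.

\begin{thebibliography}{99}
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{Cam} F. Campana, \emph{Orbifoldes \`a premi\`ere classe de Chern nulle}, The Fano Conference, Univ. Torino, 2004, 339--351.
\bibitem{CKO} F. Catanese, J. Keum, K. Oguiso, \emph{Some remarks on the universal cover of an open K3 surface}, Math. Ann. 325 (2003), 279--286.
\bibitem{Gar} A. Garbagnati, \emph{On K3 surface quotients of K3 or Abelian surfaces}, Canad. J. Math. 69 (2017), 338--372.
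\bibitem{GPP} A. Garbagnati, M. Penegini, A. Perego, \emph{Singular symplectic surfaces}, arXiv:2407.21173.
\bibitem{Ha} K. Hashimoto, \emph{Finite symplectic actions on the K3 lattice}, Nagoya Math. J. 206 (2012), 99--153.
\bibitem{KZ} J. Keum, D.-Q. Zhang, \emph{Fundamental groups of open K3 surfaces, Enriques surfaces and Fano 3-folds}, J. Pure Appl. Algebra 170 (2002), 67--91.
\bibitem{Kn} M. Kneser, \emph{Quadratische Formen}, Springer, 2002.
\bibitem{MM} R. Miranda, D. Morrison, \emph{The number of embeddings of integral quadratic forms I, II}, Proc. Japan Acad. Ser. A 61 (1985), 317--320; 62 (1986), 29--32.
\bibitem{Mukai} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. 94 (1988), 183--221.
\bibitem{NikKummer} V. V. Nikulin, \emph{On Kummer surfaces}, Math. USSR Izv. 9 (1975), 261--275.
\bibitem{NikFinite} V. V. Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. 38 (1980), 71--135.
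\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{PPW} P. Piwek, D. Popovic, G. Wilkes, \emph{Distinguishing crystallographic groups by their finite quotients}, J. Algebra 565 (2021), 548--563.
\bibitem{Riz} J. Rizov, \emph{Complex multiplication for K3 surfaces}, arXiv:math/0508018.
\bibitem{Sch} M. Sch\"utt, \emph{Fields of definition of singular K3 surfaces}, Commun. Number Theory Phys. 1 (2007), 307--321.
\bibitem{ShT} I. Shimada, \emph{Transcendental lattices and supersingular reduction lattices of a singular K3 surface}, Trans. Amer. Math. Soc. 361 (2009), 909--949.
\bibitem{ShZ} I. Shimada, \emph{Lattice Zariski $k$-ples of plane sextic curves and $Z$-splitting curves for double plane sextics}, Michigan Math. J. 59 (2010), 621--665.
\bibitem{SZ} I. Shimada, D.-Q. Zhang, \emph{Classification of extremal elliptic K3 surfaces and fundamental groups of open K3 surfaces}, Nagoya Math. J. 161 (2001), 23--54.
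\bibitem{Ul} A. M. Uluda\u g, \emph{Galois coverings of the plane by K3 surfaces}, Kyushu J. Math. 59 (2005), 393--419.
\bibitem{Val} D. Valloni, \emph{Complex multiplication and Brauer groups of K3 surfaces}, Adv. Math. 385 (2021); arXiv:1804.08763.
\bibitem{Wh} U. Whitcher, \emph{Symplectic automorphisms and the Picard group of a K3 surface}, Comm. Algebra 39 (2011), 1427--1440.
\bibitem{Xiao} G. Xiao, \emph{Galois covers between K3 surfaces}, Ann. Inst. Fourier 46 (1996), 73--88.
\bibitem{Ya} J.-G. Yang, \emph{Sextic curves with simple singularities}, Tohoku Math. J. 48 (1996), 203--227.
\end{thebibliography}

\end{document}
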